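\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{untheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathscr{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\kstack}{\mathrm{K}_0(\mathrm{Stack}_k)}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Gram matrices and the class of $\B G_2$]{Gram matrices and the motivic classes\\ of $\B G_2$, $\B\Spin_7$ and $\B\Spin_8$}
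\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pirisi and Talpo that $\{\B G\}=\{G\}^{-1}$ in the Grothendieck ring of stacks for the split groups $G_2$, $\Spin_7$ and $\Spin_8$. The main step is the computation of the class of $\B(\SL_3\rtimes\mu_2)$, which we carry out by counting pairs of bases in two ways. The proof works over every field of characteristic not $2$. We also shorten their reduction of $\{\B\Spin_n\}$ to the classes of classifying stacks of finite $2$-groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every algebraic stack $X$ of finite type over a field $k$, with affine stabilizers, has a class $\{X\}$ in Ekedahl's Grothendieck ring $\kstack$ \cite{ekedahl}. If $G$ is a special group, meaning that its torsors are Zariski locally trivial, then its classifying stack satisfies $\{\B G\}=\{G\}^{-1}$. The same formula was proved for $\PGL_2$ and $\PGL_3$ by Bergh \cite{bergh}, and for split $\SO_n$ by Dhillon and Young \cite{DY} ($n$ odd) and by Talpo and Vistoli \cite{TV} (all $n$), under mild hypotheses on $k$. Scavia \cite{scavia} showed that it fails for some non-split tori.

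The purpose of this paper is to give a simpler proof of the following result.

\begin{untheorem}
Let $k$ be a field of characteristic not $2$, and let $G$ be one of the split groups $G_2$, $\Spin_7$, $\Spin_8$ over $k$. Then $\{\B G\}=\{G\}^{-1}$ in $\kstack$.
\end{untheorem}

This is due to Pirisi and Talpo \cite{PT}, who assume in addition that $\sqrt{-1}\in k$. Using orthogonal representations of dimensions $8$, $8$ and $7$, they pass from $\Spin_8$ to $\Spin_7$, then to $G_2$, and then to the group
$$
N=\SL_3\rtimes\mu_2,
$$
where $\mu_2$ acts by inverse transpose. Most of their work goes into the class of $\B N$ \cite[Lemmas 3.4--3.7]{PT}. It involves representations of $N$ and of two further disconnected groups, a stratification with ten pieces, the triviality of several gerbes, and the classes of the classifying stacks of groups of order $8$.

We keep their chain of groups, and replace the computation of $\{\B N\}$ by a double count. The group $N$ acts on pairs consisting of a basis of $k^3$ and a basis of the dual space, both of determinant $1$. Such a pair is determined up to $\SL_3$ by its Gram matrix, so the quotient stack is the quotient of $\SL_3$ by transposition. One step of Gaussian elimination gives its class (Lemma \ref{lemma:transpose}). Choosing the two bases one vector at a time expresses the same class in terms of $\{\B N\}$ (Lemma \ref{lemma:N}). No classification of $N$-orbits is needed, and the only finite group that occurs is $\mu_2$. The three reduction steps are then instances of one identity, equation \eqref{eq:step}.

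Several ingredients come from earlier work. Cutting an orthogonal representation along its null-cone is the method of \cite{MV, TV, PT}, and we apply it to the projective space, as Bergh does with other representations in \cite{bergh}. Choosing a basis one vector at a time is the usual way to compute $\{\B\GL_n\}$ \cite[Proposition 2.2]{bergh}. The closest precedent for our use of Gram matrices is \cite{DY}, where $\{\B\rO_n\}$ is obtained from the class of the invertible symmetric matrices. Lemma \ref{lemma:transpose} is in the spirit of the classical counts of such matrices over finite fields \cite{macwilliams}.

Pirisi and Talpo also reduce the computation of $\{\B\Spin_n\}$, for all $n$, to that of $\{\B\Delta_m\}$ for certain finite groups $\Delta_m$. Section \ref{sec:spin} contains a shortened form of their argument. It is not needed for the theorem above.

\subsection*{Notations and conventions}
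The field $k$ always has characteristic not $2$. We write $\mu_2=\{1,\sigma\}$, so that $\sigma g\sigma=g^{-\rT}:=(g^\rT)^{-1}$ in $N$ for $g\in\SL_3$. Stabilizers are scheme-theoretic, and transitivity refers to $\bar k$-points. If a smooth group $G$ acts transitively on a smooth variety $Y$ and $y\in Y(k)$, then $Y\cong G/G_y$ and $[Y/G]\cong\B G_y$.

\section{Preliminaries}

Nothing in this section is new.

\subsection{Octonions, $G_2$ and the spin groups}

We refer to \cite{SV, KMRT} for the following facts. The split octonion algebra $\bO$ consists of Zorn's vector matrices, with $a,b\in k$ and $x,y\in k^3$, multiplied by the rule
$$
\begin{pmatrix} a&x\\ y&b\end{pmatrix}
\begin{pmatrix} a'&x'\\ y'&b'\end{pmatrix}=
\begin{pmatrix} aa'-x\cdot y' & ax'+b'x+y\times y'\\ a'y+by'+x\times x' & bb'-y\cdot x'\end{pmatrix}.
$$
The norm $\nu=ab+x\cdot y$ is multiplicative. Let $\bO_0=1^\perp$ be the hyperplane $a+b=0$. The group scheme $G_2=\operatorname{Aut}(\bO)$ is smooth and connected of dimension $14$, and it preserves $\nu$ and $\bO_0$.

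We take $\Spin_8=\Spin(\bO,-\nu)$ and $\Spin_7=\Spin(\bO_0,-\nu)$, which are split. For $u\in\bO_0$ and $z\in\bO$ we have $u(uz)=-\nu(u)z$, so left multiplication makes $\bO$ a module over the Clifford algebra of $(\bO_0,-\nu)$. The resulting action of $\Spin_7$ is the spin representation. It is faithful, and it preserves $\nu$ because $\nu$ is multiplicative.

\subsection{Representations and stabilizers}

Let $(G,V,H)$ be a row of the following table, and let $Q\subset\bP(V)$ be the smooth quadric $\nu=0$.
$$
\begin{array}{c|c|c}
G & V & H\\ \hline
G_2 & \bO_0 & N\\
\Spin_7 & \bO\ \text{(spin)} & G_2\times\mu_2\\
\Spin_8 & \bO\ \text{(vector)} & \Spin_7\times\mu_2
\end{array}
$$
Each $V$ is absolutely irreducible, with a fundamental highest weight $\lambda$. This weight is the highest short root in the first row, and is minuscule in the other two.

The next statement is classical (see \cite{jacobson, igusa}). We include a proof to cover arbitrary $k$ and scheme-theoretic stabilizers.

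\begin{proposition}\label{prop:orbits}
We have $Q\cong G/P$ for a special subgroup $P$, and $\bP(V)\setminus Q\cong G/H$.
\end{proposition}

\begin{proof}
Let $P$ be the maximal parabolic subgroup attached to $\lambda$. The derived group of its Levi factor is $\SL_2$, $\SL_3$, $\SL_4$ respectively. So $P$ is an iterated extension of the special groups $\ga$, $\SL_r$, $\gm$, hence special, and $G/P$ has dimension $5$, $6$, $6$, the same as $Q$. If a root $-\alpha$ does not occur in $P$, then $\langle\lambda,\alpha^\vee\rangle\in\{1,2\}$ is non-zero in $k$, so the root space of $-\alpha$ moves the highest weight line. The stabilizer of this line is therefore smooth and equal to $P$. The line is isotropic, so $G/P$ is a closed subvariety of $Q$, and equals $Q$ by dimension.

Let $Z$ be an orbit in $\bP(V)\setminus Q$, over $\bar k$. It has positive dimension because $V$ is irreducible. Its closure thus meets the hypersurface $Q$, and so contains $Q$. Being irreducible and larger than $Q$, this closure is $\bP(V)$. There is at most one dense orbit, so $G$ is transitive on $\bP(V)\setminus Q$.

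The stabilizer of a non-isotropic line $kv$ acts on it through $\mu_2$. To determine it, it suffices to find $G_v$ and an involution in $G(k)$ that negates $v$.

For $G_2$, take $v=\operatorname{diag}(1,-1)$. The four entries of a vector matrix are the joint eigenspaces of left and right multiplication by $v$. An automorphism fixing $v$ therefore fixes $a,b$ and acts by $(x,y)\mapsto(gx,g'y)$. Such a map respects the dot product if and only if $g'=g^{-\rT}$, and then it respects the cross products if and only if $\det g=1$. So $G_v=\SL_3$. The automorphism exchanging $a$ with $b$ and $x$ with $y$ negates $v$ and conjugates $g$ to $g^{-\rT}$.

For $\Spin_7$, take $v=1$, and let $\rho$ denote the vector representation on $\bO_0$. The Clifford module structure gives $s(uz)=(\rho(s)u)\,s(z)$ for $s\in\Spin_7$, $u\in\bO_0$ and $z\in\bO$. If $s(1)=1$, then putting $z=1$ shows that $s(u)=\rho(s)u$, so $s$ is an automorphism of $\bO$. Thus $G_v\subseteq G_2$, with equality since $\dim G_v=21-7=14$. The central element $-1$ negates $v$.

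For $\Spin_8$, take $v=1$. Then $G_v$ is the preimage $\Spin_7$ of $\SO(\bO_0)$. The centre $\mu_2\times\mu_2$ of $\Spin_8$ maps onto $\{\pm1\}\subset\SO_8$, so a central involution negates $v$.
\end{proof}

\subsection{The Grothendieck ring of stacks}

Put $\LL=\{\bA^1\}$. The defining relations of $\kstack$ say that classes are additive over a closed substack and its complement, that $\{X\times_k Y\}=\{X\}\{Y\}$, and that a vector bundle of rank $r$ over $X$ has class $\LL^r\{X\}$. We use these standard consequences.

\begin{proposition}\label{prop:facts}
The following hold in $\kstack$.
\begin{enumerate}[\upshape(i)]
\item $\LL$ and $\LL^n-1$, for $n\geq1$, are invertible \cite[Proposition 2.2]{bergh}.
\item If $X\to Y$ is a torsor under a special group $S$, then $\{X\}=\{S\}\{Y\}$. In particular $\{S\}\{\B S\}=1$ \cite[Corollary 2.4]{bergh}.
\item An affine bundle of rank $r$ over $X$ has class $\LL^r\{X\}$ \cite[Proposition 2.1]{TV}.
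\item If $V$ is a linear representation of $G$, then $\{[\bP(V)/G]\}=\{\bP(V)\}\{\B G\}$ \cite[Proposition 2.8]{bergh}.
\item $\{\B\mu_n\}=1$ \cite[Proposition 2.10]{bergh}.
\end{enumerate}
\end{proposition}

For a split semisimple group $G$ whose Weyl group has degrees $d_i$, the Bruhat decomposition gives $\{G\}=\LL^{\dim G}\prod_i(1-\LL^{-d_i})$ \cite[Proposition 2.1]{BD}. The degrees for our three groups are $(2,6)$, $(2,4,6)$ and $(2,4,4,6)$, so
\begin{equation}\label{eq:groups}
\{G_2\}=\LL^6(\LL^2-1)(\LL^6-1),\qquad
\frac{\{\Spin_7\}}{\{G_2\}}=\frac{\{\Spin_8\}}{\{\Spin_7\}}=\LL^7-\LL^3.
\end{equation}

\section{The classes of $\B G_2$, $\B\Spin_7$ and $\B\Spin_8$}

\subsection{The common step}

Let $(G,V,H)$ be a row of the table. Propositions \ref{prop:orbits} and \ref{prop:facts} give $\{\bP(V)\}\{\B G\}=\{\B P\}+\{\B H\}$. Since $P$ is special and $G\to Q$ is a $P$-torsor, we have $\{G\}\{\B P\}=\{Q\}$. Multiplying by $\{G\}$ and subtracting $\{\bP(V)\}$, we find
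\begin{equation}\label{eq:step}
\{\bP(V)\}\big(\{G\}\{\B G\}-1\big)=\{G\}\{\B H\}-\{\bP(V)\setminus Q\}.
\end{equation}
The class $\{\bP(V)\}$ is invertible. The split quadrics of dimensions $5$ and $6$ have classes $\{\bP^5\}$ and $\{\bP^6\}+\LL^3$, by their cell decompositions. Therefore $\{\B G\}=\{G\}^{-1}$ is equivalent to
\begin{equation}\label{eq:criterion}
\{G\}\{\B H\}=
\begin{cases}
\LL^6 & \text{for } G=G_2,\\
\LL^7-\LL^3 & \text{for } G=\Spin_7,\ \Spin_8.
\end{cases}
\end{equation}

\subsection{The class of $\B G_2$}

\begin{theorem}\label{thm:g2}
The class of $\B G_2$ is $\{G_2\}^{-1}$.
\end{theorem}

By \eqref{eq:criterion}, we have to compute $\{\B N\}$. The next two lemmas are the two halves of the double count.

\begin{lemma}\label{lemma:transpose}
Let $\mu_2$ act on the variety $\SL_3$ by transposition. Then
$$
\{[\SL_3/\mu_2]\}=\LL^5(\LL^3-1).
$$
\end{lemma}

\begin{proof}
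For a $\mu_2$-variety $Y$ write $\langle Y\rangle=\{[Y/\mu_2]\}$. Since $\{\B\mu_2\}=1$, this is $\LL^n$ when $Y$ is a linear representation of dimension $n$. Let $U_n=(\bA^n\setminus0)^2$, with $\sigma$ exchanging the factors. Its complement in $\bA^{2n}$ consists of the origin and two copies of $\bA^n\setminus0$ exchanged by $\sigma$, so
$$
\langle U_n\rangle=\LL^{2n}-1-(\LL^n-1)=\LL^{2n}-\LL^n.
$$

Consider first the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2$, under transposition. The locus $a\neq0$ is $\gm^2\times\bA^2$, with invariant coordinates $(a,ad-bc)$ on $\gm^2$ and coordinates $(b,c)$ on $\bA^2$. The locus $a=0$ is $\bA^1\times U_1$. Hence
$$
\langle\GL_2\rangle=(\LL-1)^2\LL^2+\LL(\LL^2-\LL)=\LL^4-\LL^3.
$$

Now write an element of $\SL_3$ as
$$
M=\begin{pmatrix}a&v^\rT\\ w&D\end{pmatrix},
$$
with $v,w\in\bA^2$ and $D$ a $2\times2$ matrix. Transposition exchanges $v$ and $w$ and transposes $D$.

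Where $a\neq0$, put $D'=D-a^{-1}wv^\rT$. The equation $\det M=1$ becomes $a\det D'=1$, so $M\mapsto(v,w,D')$ is an equivariant isomorphism of this locus with $\bA^4\times\GL_2$.

Where $a=0$, the equation is $-v^\rT\operatorname{adj}(D)\,w=1$. The adjugate is a linear automorphism of the space of $2\times2$ matrices. The left side is thus a linear form in $D$, which is non-zero exactly when $(v,w)\in U_2$. So this locus is an equivariant affine bundle of rank $3$ over $U_2$.

Adding the two contributions,
\[
\langle\SL_3\rangle=\LL^4(\LL^4-\LL^3)+\LL^3(\LL^4-\LL^2)=\LL^8-\LL^5.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:N}
The class of $\B N$ is $(\LL^2-1)^{-1}(\LL^6-1)^{-1}$.
\end{lemma}

\begin{proof}
For $i=0,1,2$ let $F_i$ be the variety of $3\times i$ matrices of rank $i$, and let $F_3=\SL_3$. Their classes are
$$
\{F_0\}=1,\quad \{F_1\}=\LL^3-1,\quad \{F_2\}=(\LL^3-1)(\LL^3-\LL),\quad \{\SL_3\}=\LL^2\{F_2\}.
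$$
Let $N$ act on $F_i\times F_i$ by
$$
g(A,B)=(gA,\,g^{-\rT}B),\qquad \sigma(A,B)=(B,A),
$$
and put $x_i=\{[(F_i\times F_i)/N]\}$. We want $x_0=\{\B N\}$, and we work down from $x_3$.

The Gram matrix map $F_3\times F_3\to\SL_3$, $(A,B)\mapsto B^\rT A$, is a torsor under the normal subgroup $\SL_3\subset N$, and it carries $\sigma$ to transposition. So $[(F_3\times F_3)/N]\cong[\SL_3/\mu_2]$. Deleting the last columns makes $F_3\times F_3$ an equivariant affine bundle of rank $4$ over $F_2\times F_2$. By Lemma \ref{lemma:transpose},
$$
x_2=\LL^{-4}x_3=\LL(\LL^3-1).
$$

For $i=0,1$, the ways of appending an arbitrary column to each of $A$ and $B$ form an equivariant vector bundle of rank $6$ over $F_i\times F_i$. Divide it into three parts.
\begin{itemize}
\item Both ranks go up. This part is $F_{i+1}\times F_{i+1}$.
\item Neither rank goes up. This part is a subbundle of rank $2i$.
\item Exactly one rank goes up. This part is the disjoint union of two $\SL_3$-stable copies of $F_{i+1}\times F_i\times\bA^i$, exchanged by $\sigma$. Its quotient by $N$ is the quotient of one copy by the special group $\SL_3$.
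\end{itemize}
Taking classes of the quotient stacks gives
$$
\LL^6x_i=x_{i+1}+\LL^{2i}x_i+\frac{\LL^i\{F_i\}\{F_{i+1}\}}{\{\SL_3\}}.
$$
For $i=1$ this reads $(\LL^6-\LL^2)x_1=(\LL+\LL^{-1})(\LL^3-1)$, so that
$$
x_1=\frac{\LL^3-1}{\LL^3(\LL^2-1)}.
$$
For $i=0$ it reads
\[
(\LL^6-1)x_0=x_1+\frac{1}{\LL^3(\LL^2-1)}=\frac{1}{\LL^2-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g2}]
Lemma \ref{lemma:N} and \eqref{eq:groups} give $\{G_2\}\{\B N\}=\LL^6$, which is \eqref{eq:criterion}.
\end{proof}

\subsection{The classes of $\B\Spin_7$ and $\B\Spin_8$}

\begin{theorem}\label{thm:spin78}
For $n=7,8$, the class of $\B\Spin_n$ is $\{\Spin_n\}^{-1}$.
\end{theorem}

\begin{proof}
Since $\{\B\mu_2\}=1$, Theorem \ref{thm:g2} and \eqref{eq:groups} give
$$
\{\Spin_7\}\{\B(G_2\times\mu_2)\}=\{\Spin_7\}/\{G_2\}=\LL^7-\LL^3.
$$
This is \eqref{eq:criterion} for $\Spin_7$. It follows in turn that
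$$
\{\Spin_8\}\{\B(\Spin_7\times\mu_2)\}=\{\Spin_8\}/\{\Spin_7\}=\LL^7-\LL^3,
$$
which is \eqref{eq:criterion} for $\Spin_8$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{On the class of $\B\Spin_n$ for general $n$}\label{sec:spin}

In this section we assume, as in \cite{PT}, that $\sqrt{-1}\in k$. We use the split form $q=-\sum x_i^2$ on $k^n$, with standard basis $e_i$ and bilinear form $h$, normalized by $h(x,x)=q(x)$. Let $\Delta_m\subset\Pin_m$ be the group of order $2^{m+1}$ formed by the elements $\pm e_{i_1}\cdots e_{i_j}$ of the Clifford algebra. The map $e_i\mapsto e_ie_{m+1}$ identifies it with the preimage in $\Spin_{m+1}$ of the diagonal subgroup $\mu_2^m\subset\SO_{m+1}$. Let $\Lambda\subset\kstack$ be the subring generated by $\LL^{\pm1}$ and the elements $(\LL^j-1)^{-1}$.

The following is a form of \cite[Theorem 4.5]{PT}. The recursion in the proof is theirs. We run it inside the spin groups, and compare it with the same recursion for $\SO_n$. This avoids their Clifford algebra computations, and also their use of Euler characteristics in deducing Corollary \ref{cor:delta}.

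\begin{theorem}\label{thm:delta}
For every $n\geq2$ there are elements $c_{n,m}\in\Lambda$, with $c_{n,n-1}$ a unit, such that
$$
\{\B\Spin_n\}-\{\Spin_n\}^{-1}=\sum_{m=1}^{n-1}c_{n,m}\big(\{\B\Delta_m\}-1\big).
$$
\end{theorem}

Since $\{\B\Delta_0\}=1$ and $\{\Spin_n\}^{-1}\in\Lambda$, this writes $\{\B\Spin_n\}$ as a $\Lambda$-linear combination of $\{\B\Delta_0\},\dots,\{\B\Delta_{n-1}\}$ whose last coefficient is invertible.

\begin{proof}
We use two results of \cite{TV}. Its main theorem says that $\{\B\SO_n\}=\{\SO_n\}^{-1}$. Its Proposition 2.2 says that $\{\B(W\rtimes K)\}=\LL^{-\dim W}\{\B K\}$ for a linear representation $W$ of an affine algebraic group $K$.

For $n=2$ both sides vanish, as $\Spin_2\cong\gm$ and $\Delta_1\cong\mu_4$. Let $n\geq3$. For $r,m\geq0$, not both zero, let $\overline K_{r,m}\subset\SO_{r+m}$ be the subgroup preserving each of the lines $ke_1,\dots,ke_r$. Let $K_{r,m}\subset\Spin_{r+m}$ be its preimage, and put
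$$
d_{r,m}=\{\B K_{r,m}\}-\{\B\overline K_{r,m}\}.
$$
The Bruhat decomposition gives $\{\SO_n\}=\{\Spin_n\}$, so $d_{0,n}$ is the left side of the formula to be proved. Also
\begin{equation}\label{eq:base}
d_{r,1}=d_{r+1,0}=\{\B\Delta_r\}-1,\qquad d_{0,2}=0.
\end{equation}

Suppose that $m\geq2$ and $r+m\geq3$, and let $E$ be the span of the last $m$ basis vectors. The image of $K_{r,m}$ in $\GL(E)$ is $\rO(E)$ if $r>0$, and $\SO(E)$ if $r=0$. By Witt's theorem it is transitive on the non-isotropic lines, and on the non-zero isotropic vectors. The line $ke_{r+1}$ has stabilizer $K_{r+1,m-1}$.

Let $f\neq0$ be an isotropic vector in the span of the last two basis vectors, and let $W$ be the span of the first $r+m-2$. The stabilizer of $f$ in $\SO_{r+m}$ is $W\rtimes\SO_{r+m-2}$, where $(w,g)$ sends $x\in W$ to $gx-2h(gx,w)f$ \cite[Section 3]{TV}. Its preimage in $\Spin_{r+m}$ is $W\rtimes\Spin_{r+m-2}$, because a central isogeny is an isomorphism on unipotent radicals of parabolic subgroups. For $i\leq r$, the element $(w,g)$ preserves $ke_i$ if and only if $g$ does and $w\perp e_i$. So the stabilizer of $f$ in $K_{r,m}$ is $k^{m-2}\rtimes K_{r,m-2}$.

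The non-isotropic vectors of $E$ form a $\gm$-torsor over the non-isotropic lines. Cutting $E\setminus0$ along the null-cone therefore gives
$$
(\LL^m-1)\{\B K_{r,m}\}=(\LL-1)\{\B K_{r+1,m-1}\}+\LL^{2-m}\{\B K_{r,m-2}\}.
$$
The same argument applies to the groups $\overline K_{r,m}$, and subtracting we get
$$
(\LL^m-1)\,d_{r,m}=(\LL-1)\,d_{r+1,m-1}+\LL^{2-m}d_{r,m-2}.
$$
Applied repeatedly, this expresses $d_{0,n}$ as a $\Lambda$-linear combination of the terms \eqref{eq:base}. Only the first term on the right preserves $r+m$. Hence $\Delta_{n-1}$ occurs once, with the invertible coefficient $\prod_{m=2}^n(\LL-1)/(\LL^m-1)$, and every other $\Delta_j$ that occurs has $j<n-1$.
\end{proof}

\begin{corollary}[{\cite[Corollaries 4.6 and 4.7]{PT}}]\label{cor:delta}
Let $n\geq2$. We have $\{\B\Spin_j\}=\{\Spin_j\}^{-1}$ for all $2\leq j\leq n$ if and only if $\{\B\Delta_m\}=1$ for all $m\leq n-1$. In particular $\{\B\Delta_m\}=1$ for $m\leq7$.
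\end{corollary}

\begin{proof}
The equations of Theorem \ref{thm:delta} form a triangular system with units on the diagonal, which gives the equivalence. The last assertion follows from Theorem \ref{thm:spin78}, because $\Spin_2,\dots,\Spin_6$ are the special groups $\gm$, $\SL_2$, $\SL_2\times\SL_2$, $\mathrm{Sp}_4$ and $\SL_4$.
\end{proof}

\end{document}
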